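\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tU}{\widetilde{\mathcal{U}}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Alternating cross-ratio fields in characteristic two}
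\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve Noether's problem for cross-ratios for the alternating groups of even degree in characteristic two: the variety $M_{0,n}/\fA_n$ is rational for every even $n\geq 4$, over every field of characteristic two. The proof writes the general binary form of degree $2m$ as a determinant built from a Calogero--Moser pair of size $m$. In this model the action of $\PGL_2$ extends to a special group of dimension five, and the equation of the discriminant covering is linear in one of the variables. We also obtain generic polynomials for $\fA_n$ with $n-3$ parameters, and the rationality of $C^n/\fA_n$ for every smooth conic $C$.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field and let $L_n=k(x_1,\dots,x_n)$. The symmetric group $\fS_n$ permutes the variables, and $\PGL_2$ acts on all of them by the same fractional linear transformation. The field $K_n=L_n^{\PGL_2}$ is generated by the cross-ratios of the $x_a$. It is the function field of the moduli space $M_{0,n}$ of $n$ ordered points on the line. For a subgroup $\Pi\subset\fS_n$, Noether's problem asks whether $L_n^\Pi$ is rational, that is, purely transcendental over $k$. \emph{Noether's problem for cross-ratios} asks the same of $K_n^\Pi$. For $n\geq5$, a positive answer gives a generic polynomial for $\Pi$ with only $n-3$ parameters \cite{KM}.

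For $\Pi=\fS_n$ the question is the rationality of the moduli space of binary forms, proved over $\mathbb{C}$ by Katsylo and Bogomolov, see \cite{Kat,BK}. Transitive groups of degree five and six were studied by Hashimoto and Tsunogai \cite{HT1,HT2}. For the alternating group $\fA_n$, even the original problem was for a long time solved only up to $n=5$ \cite{Mae}. Scavia, Tschinkel and Zhang \cite{STZ} have now proved that $L_n^{\fA_n}$ is rational for all $n$ and all $k$, by means of the Lax matrix of the Calogero--Moser system.

What this implies for cross-ratios depends on the parity of $n$. For $n\geq 5$, Reichstein \cite{Rei} showed that $L_n^\Pi$ is rational over $K_n^\Pi$ if $\Pi$ has an orbit of odd length, and is not even unirational over it otherwise. So for odd $n$ the field $K_n^{\fA_n}$ is stably rational by \cite{STZ}. For even $n$ the generic configuration lies on a conic without rational points, and the same reasoning gives only unirationality. A similar dichotomy governs the twisted forms of $M_{0,n}$, see \cite{FR}. As far as we know, for even $n\geq 8$ the field $K_n^{\fA_n}$ was not known to be stably rational over any field. We settle the even case in characteristic two.

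\begin{theorem}\label{thm:main}
Let $k$ be a field of characteristic two and let $n\geq 4$ be even. Then $K_n^{\fA_n}$ and $K_n^{\fS_n}$ are rational over $k$.
\end{theorem}

From now on $k$ has characteristic two and $n=2m$. Our main tool is a determinantal expression for the general polynomial of degree $n$.

\begin{definition}
A \emph{Calogero--Moser pair} is a pair $(Y,X)$ of $m\times m$ matrices such that $XY+YX+I$ has rank one. Given distinct scalars $\lambda_1,\dots,\lambda_m$ and arbitrary scalars $\nu_1,\dots,\nu_m$, the \emph{standard pair} with parameters $(\lambda,\nu)$ is
\[
Y=\diag(\lambda_1,\dots,\lambda_m),\qquad X_{ii}=\nu_i,\qquad X_{ij}=\frac1{\lambda_i+\lambda_j}\quad(i\neq j).
\]
\end{definition}

To such a pair we attach the polynomial
\begin{equation}\label{star}
P(x)=\det(x^2Y+xI+X).\tag{$\star$}
\end{equation}

\begin{theorem}\label{thm:det}
Let $(Y,X)$ be the standard pair with indeterminate parameters, and let $x_1,\dots,x_n$ be the roots of \eqref{star}. Then the $x_a$ are algebraically independent over $k$, and
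\[
k(x_1,\dots,x_n)^{\fS_n}=k(\lambda,\nu)^{\fS_m},\qquad
\sum_{a<b}\frac{x_ax_b}{(x_a+x_b)^2}=\tr(XY).
\]
Here $\fS_m$ permutes the pairs $(\lambda_i,\nu_i)$.
\end{theorem}

The sum in the second formula is Berlekamp's discriminant \cite{Ber}. The proof uses the Lax matrix of size $n$ with zero momenta, as in \cite{STZ}, together with the observation that Berlekamp's discriminant is a coefficient of an associated characteristic polynomial \cite[Remark 5]{STZ}. The new point is that in characteristic two this Lax matrix splits into blocks governed by a Calogero--Moser pair of half the size, with arbitrary momenta.

The advantage of \eqref{star} lies in its symmetries. The roots of $P$ are the intersections of the plane curve $\det(zI+sY+tX)=0$ with the conic $z^2=st$. These curves form a family that is stable under a group $\Gamma$ of dimension five, whereas the conic is preserved only by $\PGL_2\subset\Gamma$. We can therefore fix the curve and move the conic. Since $\Gamma$, unlike $\PGL_2$, has no non-trivial torsors over fields, the conic without points ceases to be an obstacle. The same description applies to a fixed conic.

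\begin{theorem}\label{thm:conic}
Let $C$ be a smooth conic over a field $k$ of characteristic two, with or without rational points. Then $C^n/\fA_n$ is rational over $k$ for every even $n\geq 4$.
\end{theorem}

The hypothesis on the characteristic is used throughout. We prove nothing about the even case in other characteristics, where Theorem \ref{thm:conic} can in fact fail, see Remark \ref{rem:other}.

\subsection*{Plan of the paper.}
In Section \ref{sec:det} we prove Theorem \ref{thm:det}. Section \ref{sec:curves} translates it into the language of plane curves and contains the proof of Theorem \ref{thm:conic}. Theorem \ref{thm:main} and its consequence for generic polynomials are proved in Section \ref{sec:rat}, except for $n=6$, which is treated by a direct computation in Section \ref{sec:six}.

\subsection*{Notation.}
All the groups whose invariants we take are smooth, and a rational function is called invariant if it is fixed by all the points of the group over $\bar k$. An \'etale quadratic algebra over a field $K\supset k$ is given by an equation $w^2+w=c$. Its \emph{class} is $c$ modulo $\{f^2+f: f\in K\}$. The elements $c$ and $c^2$ have the same class, and distinct classes remain distinct over a purely inseparable or purely transcendental extension.

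We use the following standard \emph{slice principle}. Let $W\to O$ be an equivariant morphism of $\Gamma$-varieties, and let $o\in O(k)$ be a point whose orbit map is smooth and surjective. If $G$ is the stabilizer of $o$ and $W_o$ is the fibre over it, then $W=\Gamma\times^GW_o$. When $W$ and $W_o$ are integral, restriction gives $k(W)^\Gamma\cong k(W_o)^G$.

\section{Binary forms as determinants}\label{sec:det}

In this section $(Y,X)$ is the standard pair with indeterminate parameters. Both matrices are symmetric, and
\begin{equation}\label{eq:cm}
XY+YX+I=ee^t,\qquad e=(1,\dots,1)^t.
\end{equation}
Put
\[
r(z)=\prod_{i=1}^m(z+\lambda_i)=z^m+r_1z^{m-1}+\dots+r_m,\qquad \pi_j=\sum_{i=1}^m\lambda_i^j,
\]
and let $\eta(z)=\sum_{j=0}^{m-1}\eta_jz^j$ be the polynomial with $\eta(\lambda_i)=\nu_i$ for all $i$. The $\eta_j$ are $\fS_m$-invariant and $k(\lambda,\nu)=k(\lambda,\eta_0,\dots,\eta_{m-1})$. Hence
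\begin{equation}\label{eq:coords}
k(\lambda,\nu)^{\fS_m}=k(r_1,\dots,r_m,\eta_0,\dots,\eta_{m-1}).
\end{equation}

\begin{lemma}\label{lem:simple}
The polynomial \eqref{star} has $n$ distinct roots.
\end{lemma}

\begin{proof}
The coefficient of $x^n$ is $\det Y\neq0$. Let $f(d_1,\dots,d_m)$ be the determinant of the matrix obtained from $X$ by putting $d_1,\dots,d_m$ on the diagonal, and let $g=\sum_i\partial f/\partial d_i$. With $d_i(x)=\lambda_ix^2+x+\nu_i$ we have $P(x)=f(d(x))$ and $P'(x)=g(d(x))$.

The homogeneous parts of top degree of $f$ and $g$ are $\prod_i d_i$ and $\sum_i\prod_{j\neq i}d_j$, which are coprime. So $\{f=g=0\}$ has codimension at least two in $\bA^m$. For fixed $\lambda$, the values of $\nu$ for which $P$ has a multiple root lie in a one-parameter family of translates of this set. They are therefore not dense.
\end{proof}

Consider the following block matrices of size $n$, and the following vector:
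\[
D=\begin{pmatrix}0&I\\Y^{-1}X&Y^{-1}\end{pmatrix},\quad
L=\begin{pmatrix}Y&0\\I&Y\end{pmatrix},\quad
\Omega=\begin{pmatrix}I&Y\\Y&0\end{pmatrix},\quad
\varepsilon=\begin{pmatrix}0\\Y^{-1}e\end{pmatrix}.
\]
The characteristic polynomial of $D$ is $P/\det Y$. We write $\langle v,v'\rangle=v^t\Omega v'$, a non-degenerate symmetric bilinear form.

\begin{lemma}\label{lem:lax}
Over the splitting field of $P$ there is an orthonormal basis $\varepsilon_1,\dots,\varepsilon_n$, with $\varepsilon=\sum_a\varepsilon_a$, in which
\[
D=\diag(x_1,\dots,x_n),\qquad L_{aa}=0,\qquad L_{ab}=\frac1{x_a+x_b}\quad(a\neq b).
\]
\end{lemma}

\begin{proof}
Multiplying the blocks, we find
\begin{equation}\label{eq:blocks}
\Omega D=\begin{pmatrix}X&0\\0&Y\end{pmatrix},\qquad
\Omega L=\begin{pmatrix}0&Y^2\\Y^2&0\end{pmatrix},\qquad
LD=\begin{pmatrix}0&Y\\X&0\end{pmatrix}.
\end{equation}
The first matrix is symmetric, so $D$ is self-adjoint. The second is symmetric with zero diagonal, so $\langle v,Lv\rangle=0$ for every $v$. Moreover
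\[
DL=\begin{pmatrix}I&Y\\Y^{-1}XY+Y^{-1}&I\end{pmatrix},\qquad \varepsilon^t\Omega=(e^t,0).
\]
Together with \eqref{eq:cm} this gives
\begin{equation}\label{eq:bigcm}
DL+LD+I=\begin{pmatrix}0&0\\Y^{-1}ee^t&0\end{pmatrix}=\varepsilon\,\langle\varepsilon,\cdot\,\rangle .
\end{equation}

By Lemma \ref{lem:simple}, the eigenspaces of $D$ are $n$ pairwise orthogonal lines. Let $\varepsilon_a$ be the component of $\varepsilon$ in the $a$-th one. Multiply \eqref{eq:bigcm} by the projector onto this line and take traces. Since the projector commutes with $D$, we get $1=\langle\varepsilon,\varepsilon_a\rangle=\langle\varepsilon_a,\varepsilon_a\rangle$. So the $\varepsilon_a$ form an orthonormal basis. The off-diagonal entries of \eqref{eq:bigcm} in this basis read $(x_a+x_b)L_{ab}=1$, and $L_{aa}=\langle\varepsilon_a,L\varepsilon_a\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
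Let $E$ be the field generated over $k$ by the coefficients of $P/\det Y$. It is contained in $k(\lambda,\nu)^{\fS_m}$. If $W$ is any word in $D$ and $L$, Lemma \ref{lem:lax} expresses $\langle\varepsilon,W\varepsilon\rangle$ as a symmetric polynomial in the $x_a$ divided by a power of $\prod_{a<b}(x_a+x_b)^2$. Thus $\langle\varepsilon,W\varepsilon\rangle\in E$.

We compute some of these elements in block form. We have $L^{j+1}\varepsilon=(0,Y^je)$ for $j\geq-1$, and $D(0,v)=(v,Y^{-1}v)$. Both $D$ and $L$ are self-adjoint, so \eqref{eq:blocks} gives
\begin{align*}
\langle\varepsilon,DL^{j+1}\varepsilon\rangle&=e^tY^je=\pi_j &&(j\geq-1),\\
\langle\varepsilon,L^{j+1}D^3L^{j+1}\varepsilon\rangle&=e^tY^jXY^je+e^tY^{2j-1}e
=\sum_i\nu_i\lambda_i^{2j}+\pi_{2j-1} &&(j\geq0).
\end{align*}
In the last equality the off-diagonal entries of $X$ cancel in pairs. So all the $\pi_j$ with $j\geq -1$ and all the sums $\sum_i\nu_i\lambda_i^{2j}$ lie in $E$.

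For $0\leq j<m$ we have
\[
\sum_{l=0}^{m-1}\pi_{j+l}\,r_{m-l}=\pi_{j+m},\qquad
\sum_{l=0}^{m-1}\pi_{2j+l}\,\eta_l=\sum_i\nu_i\lambda_i^{2j}.
\]
The matrices $(\pi_{j+l})$ and $(\pi_{2j+l})$ are products of Vandermonde matrices in the $\lambda_i$ and the $\lambda_i^2$, hence are invertible. Therefore the $r_l$ and the $\eta_l$ lie in $E$, and $E=k(\lambda,\nu)^{\fS_m}$ by \eqref{eq:coords}. In particular $E$ has transcendence degree $n$, so the $x_a$ are algebraically independent and $E=k(x_1,\dots,x_n)^{\fS_n}$.

Finally, consider the sum of the principal $2\times2$ minors of $LD$, which does not depend on the basis. In the basis of Lemma \ref{lem:lax} it equals $\sum_{a<b}x_ax_b/(x_a+x_b)^2$. In the block form \eqref{eq:blocks} it equals $\tr(XY)$.
\end{proof}

\begin{corollary}\label{cor:class}
In the setting of Theorem \ref{thm:det}, the extension $L_n^{\fA_n}/L_n^{\fS_n}$ has class $\tr(XY)$.
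\end{corollary}

\begin{proof}
Following \cite{Ber}, put $w=\sum_{a<b}x_a/(x_a+x_b)$. A transposition of two consecutive indices sends $w$ to $w+1$, so $w$ generates the extension. We have $w^2+w=\sum_{a<b}x_ax_b/(x_a+x_b)^2$.
\end{proof}

\section{The plane curves viewpoint}\label{sec:curves}

We now make the symmetries of \eqref{star} visible. The \emph{spectral form} of a pair $(Y,X)$ is
\[
S(z,s,t)=\det(zI+sY+tX).
\]
Let $\cW$ be the space of ternary forms of degree $m$, and let $\cS\subset\cW$ be the closure of the set of spectral forms of standard pairs. It is a geometrically integral variety over $k$. The functions
\[
\sigma=\tr Y,\qquad\tau=\tr X,\qquad\theta=\tr(XY)
\]
are regular on $\cS$, because the coefficients of $z^{m-1}s$, $z^{m-1}t$ and $z^{m-2}st$ in $S$ are $\sigma$, $\tau$ and $\sigma\tau+\theta$.

Let $\Gamma=\mathbb{G}_a^2\rtimes\SL_2$ be the group of affine transformations of the plane with determinant one. It acts on pairs by
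\[
(Y,X)\longmapsto(aY+bX+\alpha I,\ cY+dX+\beta I),\qquad ad+bc=1.
\]
The corresponding action on ternary forms is the substitution
\[
(z,s,t)\longmapsto(z+\alpha s+\beta t,\ as+ct,\ bs+dt),
\]
which identifies $\Gamma$ with a closed subgroup of $\SL_3$.

\begin{lemma}\label{lem:S}
The variety $\cS$ is $\Gamma$-stable, and $k(\cS)=k(\lambda,\nu)^{\fS_m}$.
\end{lemma}

\begin{proof}
Over $\bar k$, a Calogero--Moser pair in which $Y$ has distinct eigenvalues is conjugate to a standard pair. This is the classical normal form, see \cite{KKS,Wil}, and we recall the argument. Diagonalize $Y$. The rank one matrix $XY+YX+I=(v_iv_j')$ then has all diagonal entries equal to $1$. After conjugating by $\diag(v_i)$ we obtain \eqref{eq:cm}, which determines the off-diagonal entries of $X$.

The action of $\Gamma$ preserves $XY+YX$. A general element of $\Gamma$ sends a given standard pair to a pair whose first matrix still has distinct eigenvalues. So $\cS$ is $\Gamma$-stable.

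The coefficients of the spectral form of a standard pair are $\fS_m$-invariant. Conversely, $S(z,1,t)\equiv r(z)+tS_1(z)$ modulo $t^2$, where
\[
S_1(z)=\sum_i\nu_i\prod_{j\neq i}(z+\lambda_j)\equiv\eta(z)\,r'(z)\pmod{r(z)}.
\]
As $r'$ is invertible modulo $r$, the coefficients of $r$ and $\eta$ lie in $k(\cS)$. We conclude by \eqref{eq:coords}.
\end{proof}

Let $\cQ\cong\bA^2$ be the family of smooth conics with equations
\[
Q_{A,B}=z^2+st+As^2+Bt^2 .
\]
It is $\Gamma$-stable, and the orbit map of $Q_0=Q_{0,0}$ is given by
\begin{equation}\label{eq:orbit}
A=\alpha^2+ab,\qquad B=\beta^2+cd .
\end{equation}
This map is surjective. It is smooth, because at the identity the differentials of $A$ and $B$ are those of $b$ and $c$. So the stabilizer $G$ of $Q_0$ is smooth of dimension three. The group $\Gamma(\bar k)$ contains no non-trivial scalar matrix, so $G(\bar k)$ acts faithfully on the conic $C_0=\{Q_0=0\}$. By dimension, it induces all of $\operatorname{Aut}(C_0)=\PGL_2(\bar k)$.

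We parametrize $C_0$ by $(z,s,t)=(x,x^2,1)$. The restriction of the spectral form to $C_0$ is then the polynomial \eqref{star}. Theorem \ref{thm:det} and Lemma \ref{lem:S} say that the $G$-equivariant map
\begin{equation}\label{eq:res}
\cS\dashrightarrow C_0^n/\fS_n,\qquad S\longmapsto\{S=0\}\cap C_0,
\end{equation}
is birational.

Let $\cU\subset\cS\times\cQ$ be the open set of pairs $(S,Q)$ such that $S$ is a smooth point of $\cS$ and the two curves meet in $n$ distinct points. The orderings of these points, up to even permutations, form an \'etale double covering $\tU\to\cU$. The group $\Gamma$ acts on $\cU$ and on $\tU$. By \eqref{eq:res}, their fibres over $Q_0$ are $G$-equivariantly birational to $C_0^n/\fS_n$ and $C_0^n/\fA_n$. In particular $\tU$ is geometrically integral, and the slice principle gives
\begin{equation}\label{eq:fields}
K_n^{\fS_n}\cong k(\cU)^\Gamma,\qquad K_n^{\fA_n}\cong k(\tU)^\Gamma .
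\end{equation}

\begin{proposition}\label{prop:cover}
The covering $\tU\to\cU$ is isomorphic to the covering with equation
\begin{equation}\label{eq:cover}
w^2+w=\theta+A\tau^2+B\sigma^2+mAB .
\end{equation}
\end{proposition}

\begin{proof}
Both coverings are finite \'etale and $\cU$ is smooth, so it is enough to compare their classes over $k(\cU)=k(\cS)(A,B)$. We may do this after adjoining $\alpha=\sqrt A$ and $\beta=\sqrt B$.

The translation $(\alpha,\beta)\in\Gamma$ takes $Q_{A,B}$ to $Q_0$. It takes the generic standard pair to the standard pair with the algebraically independent parameters $\lambda_i+\alpha$, $\nu_i+\beta$. By Corollary \ref{cor:class}, the class of $\tU$ is
\[
\tr\big((X+\beta I)(Y+\alpha I)\big)=\theta+(\alpha\tau+\beta\sigma+m\alpha\beta).
\]
Replacing the expression in parentheses by its square does not change the class, and gives \eqref{eq:cover}.
\end{proof}

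\begin{proof}[Proof of Theorem \ref{thm:conic}]
The polar form of an equation of $C$ has a one-dimensional radical, on which the equation does not vanish. After scaling the equation and choosing coordinates over $k$, we may therefore assume $C=\{Q_{A,B}=0\}$ with $A,B\in k$.

The restriction map $\cS\dashrightarrow C^n/\fS_n$ is defined over $k$. It is birational, because over $\bar k$ an element of $\Gamma$ identifies it with \eqref{eq:res}. By Proposition \ref{prop:cover}, the function field of $C^n/\fA_n$ is $k(\cS)(w)$, with $w$ subject to \eqref{eq:cover}.

Put $p_j=\sum_i\nu_i\lambda_i^j=\sum_l\pi_{j+l}\eta_l$. Since $(\pi_{j+l})$ is invertible over $k(r_1,\dots,r_m)$, we have
\[
k(\cS)=k(r_1,\dots,r_m,p_0,\dots,p_{m-1}).
\]
Here $m\geq2$, and $\sigma=r_1$, $\tau=p_0$, $\theta=p_1$. Equation \eqref{eq:cover} expresses $p_1$ in terms of $w$, $r_1$ and $p_0$. So $k(\cS)(w)$, which has transcendence degree $n$, is generated by $n$ elements.
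\end{proof}

\section{The rationality of the cross-ratio fields}\label{sec:rat}

We compute the invariant fields \eqref{eq:fields} by using $\Gamma$ to normalize the spectral curve. For this we need a free action.

\begin{lemma}\label{lem:free}
If $m\geq4$, a general point of $\cS$ has trivial scheme-theoretic stabilizer in $\Gamma$.
\end{lemma}

\begin{proof}
We may assume $k=\bar k$. Let $\cW^s\subset\cW$ be the open set of properly stable forms for $\SL_3$. The action of $\SL_3$ on $\cW^s$ is proper, see \cite[Corollary 2.5]{MFK} and, for positive characteristic, the appendices there. So the stabilizers in $\Gamma$ form a finite group scheme over $\cW^s$, and the set $\cW^0\subset\cW^s$ where they are trivial is open.

We claim that $\cW^0$ contains the form
\[
S_0=\prod_{i=1}^m\ell_i,\qquad\ell_i=z+\lambda_is+\nu_it,
\]
when the points $q_i=(\lambda_i,\nu_i)\in\bA^2$ are general. The Hilbert--Mumford weight of a product is the sum of the weights of its factors. So $S_0$ is properly stable exactly when $(\ell_1,\dots,\ell_m)$ is a properly stable configuration of points in the dual plane. This means that fewer than $m/3$ of them coincide and fewer than $2m/3$ of them are collinear \cite[Chapter 3]{MFK}. It holds for $m\geq4$ general points.

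An element of $\Gamma(k)$ that fixes $S_0$ permutes the $q_i$. It also preserves the determinants $\det(\ell_i,\ell_j,\ell_l)$, which in characteristic two depend only on the set $\{i,j,l\}$. For general points these determinants are non-zero and pairwise distinct. So the permutation preserves every subset with three elements, and is the identity because $m\geq4$. An affine transformation fixing three non-collinear points is trivial.

Similarly, let an element of the Lie algebra of $\Gamma$ send each $\ell_i$ to $\dot\ell_i$, a linear form in $s$ and $t$. If it kills $S_0$, then $\sum_i\dot\ell_i/\ell_i=0$. Uniqueness of partial fractions in $z$ gives $\dot\ell_i=0$ for all $i$, so the element is zero. This proves the claim.

For $\delta\neq0$, the substitution $(z,s,t)\mapsto(z,\delta s,\delta t)$ normalizes $\Gamma$ and preserves $\cW^s$, hence it preserves $\cW^0$. Apply it to the spectral form of the standard pair with parameters $(\lambda/\delta,\nu/\delta)$. The result is the determinant of the matrix with diagonal entries $\ell_i$ and off-diagonal entries $\delta^2t/(\lambda_i+\lambda_j)$. This determinant equals $S_0$ for $\delta=0$, so it lies in $\cW^0$ for general $\delta$. Therefore $\cS$ meets $\cW^0$.
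\end{proof}

Assume $m\geq4$. By Lemma \ref{lem:free} and \cite[Theorem 4.7]{BF}, a dense $\Gamma$-stable open subset of $\cS$ is a $\Gamma$-torsor over a variety $Z$. Torsors under $\mathbb{G}_a$ and $\SL_2$ over a field are trivial, hence so are torsors under $\Gamma$. After shrinking $Z$ we obtain an equivariant open immersion
\begin{equation}\label{eq:product}
\Gamma\times Z\hookrightarrow\cS,
\end{equation}
defined over $k$, where $\Gamma$ acts on the first factor by left multiplication. We identify $Z$ with $\{1\}\times Z$ and write $F=k(Z)$.

\begin{proposition}\label{prop:overF}
If $m\geq 4$, both $K_n^{\fS_n}$ and $K_n^{\fA_n}$ are purely transcendental of degree two over $F$.
\end{proposition}

\begin{proof}
By \eqref{eq:fields} and \eqref{eq:product} we have $K_n^{\fS_n}\cong k(Z\times\cQ)=F(A,B)$. The generic point of $Z\times\cQ$ lies in $\cU$, since $\cU$ is dense and $\Gamma$-stable. The field $K_n^{\fA_n}$ is the function field of the restriction of $\tU$ to $Z\times \cQ$. By Proposition \ref{prop:cover} it equals $F(A,B,w)$, where $w$ satisfies \eqref{eq:cover} and $\sigma,\tau,\theta$ are now elements of $F$.

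If $m$ is odd, the coefficient $\tau^2+B$ of $A$ in \eqref{eq:cover} is non-zero, so $F(A,B,w)=F(B,w)$. If $m$ is even, translations do not change $\sigma$ and $\tau$, so $\{\sigma=\tau=0\}$ is a proper closed $\Gamma$-stable subset of $\cS$. It does not contain $Z$, and we can again solve \eqref{eq:cover} for $A$ or for $B$.
\end{proof}

We do not need to know whether $F$ itself is rational, since we have two variables to spare.

\begin{proposition}\label{prop:F}
If $m\geq4$, a purely transcendental extension of $F$ of degree two is rational over $k$.
\end{proposition}

\begin{proof}
Let $H\subset\Gamma$ be the subgroup $\{b=\alpha=0\}$. We compute $k(\cS)^H$ in two ways.

An element of $\Gamma$ with $b\neq0$ is uniquely of the form $h\gamma$, where $h\in H$ and
\[
\gamma(Y,X)=\Big(\frac ab\,Y+X+\frac\alpha b\,I,\ Y\Big).
\]
So $\Gamma$ contains $H\times\bA^2$ as an $H$-stable open subset. By \eqref{eq:product}, the field $k(\cS)^H$ is purely transcendental of degree two over $F$.

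On the other hand, $H$ sends standard pairs to standard pairs, by
\[
(\lambda_i,\nu_i)\longmapsto(a\lambda_i,\ c\lambda_i+a^{-1}\nu_i+\beta).
\]
In the coordinates \eqref{eq:coords}, the elements with $a=1$ translate $(\eta_0,\eta_1)$ by $(\beta,c)$ and fix the other coordinates. The elements with $c=\beta=0$ multiply $r_j$ by $a^j$ and $\eta_j$ by $a^{-j-1}$. So $k(\cS)^H$ is generated by the $n-3$ algebraically independent elements
\[
r_j/r_1^j\quad(2\leq j\leq m),\qquad\eta_j\,r_1^{j+1}\quad(2\leq j\leq m-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n\geq8$, combine Propositions \ref{prop:overF} and \ref{prop:F}. For $n=4$, the field $K_4$ is generated by a single cross-ratio and we apply L\"uroth's theorem. The case $n=6$ is Proposition \ref{prop:six} below.
\end{proof}

\begin{corollary}
Let $n\geq6$ be even. Over every field $k$ of characteristic two, $\fA_n$ has a generic polynomial with $n-3$ parameters. That is, there is a polynomial over $k(t_1,\dots,t_{n-3})$ with Galois group $\fA_n$ such that every $\fA_n$-extension of an infinite field containing $k$ is the splitting field of one of its specializations.
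\end{corollary}

\begin{proof}
Let $V$ be a faithful representation of a finite group $\Pi$. Suppose $K\subset k(V)$ is a $\Pi$-stable subfield on which $\Pi$ acts faithfully, and $K^\Pi$ is rational of transcendence degree $d$. Then $\Pi$ has a generic polynomial with $d$ parameters \cite{KM}. Since $\fS_n$ acts faithfully on $K_n$ for $n\geq5$, this applies to $K_n\subset L_n$.
\end{proof}

\section{Six points on the line}\label{sec:six}

For $m=3$ the general spectral curve has a non-trivial stabilizer, so the argument of Section \ref{sec:rat} does not apply. In this case we can write the curves down explicitly.

Let $N\subset\SL_2$ be the subgroup generated by the diagonal torus $T$ and by the exchange of $s$ and $t$, which has determinant one. Consider the $N$-stable surface
\[
\Sigma=\big\{z^3+\theta stz+us^3+vt^3\ :\ uv=\theta^3+\theta,\ \theta\neq0\big\}\subset\cW .
\]

\begin{lemma}\label{lem:sigma}
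For $m=3$, the action induces a birational map $\Gamma\times^N\Sigma\to\cS$.
\end{lemma}

\begin{proof}
Let $\omega$ be a primitive cube root of unity. Take $\lambda_i=\omega^i$ and $\nu_i=\theta\omega^{-i}$, and put $\ell_i=z+\lambda_is+\nu_it$. The sum of any two of the $\lambda_i$ is the third one, so the spectral form is
\[
\ell_1\ell_2\ell_3+t^2\sum_i\lambda_i^{-2}\ell_i
=(z^3+\theta stz+s^3+\theta^3t^3)+\theta t^3 .
\]
The $T$-orbits of these forms are dense in $\Sigma$, hence $\Sigma\subset\cS$.

A cubic form that is monic in $z$ is brought by a unique translation to the shape $z^3+q_2(s,t)z+q_3(s,t)$. The coefficient of $st$ in $q_2$ is $\SL_2$-invariant. By \eqref{eq:orbit}, the group $\SL_2$ acts transitively on the binary quadratic forms in which this coefficient is $1$, with smooth orbit map, and the stabilizer of $st$ is $N$. So the open set of monic cubics for which the coefficient is non-zero is $\Gamma\times^N\cA$, where $\cA$ consists of the forms $z^3+\theta stz+q_3$ with $\theta\neq0$. Its subvariety $\Gamma\times^N\Sigma$ is contained in $\cS$ and has dimension $6=\dim\cS$.
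\end{proof}

\begin{proposition}\label{prop:six}
The fields $K_6^{\fS_6}$ and $K_6^{\fA_6}$ are rational over $k$.
\end{proposition}

\begin{proof}
By \eqref{eq:fields} and Lemma \ref{lem:sigma}, we have $K_6^{\fS_6}\cong M^N$, where
\[
M=k(\Sigma\times\cQ)=k(\theta,u,A,B).
\]
The torus acts on $\theta,u,A,B$ with weights $0,3,2,-2$. Hence
\[
M^T=k(\theta,p,\xi),\qquad p=AB,\quad\xi=u^2B^3,
\]
and $M=M^T(u/A)$ is purely transcendental over $M^T$. The exchange of $s$ and $t$ fixes $\theta$ and $p$, and sends $\xi$ to $\xi'=v^2A^3$. We have $\xi\xi'=(\theta^3+\theta)^2p^3$. Therefore
\[
M^N=k(\theta,p,\xi+\xi')=k(\theta,p,\rho),\qquad\rho=\frac{(\theta^3+\theta)\,p}{\xi+\xi'},
\]
is rational. The quadratic extension $M^T/M^N$ has class $\xi\xi'/(\xi+\xi')^2=p\rho^2$.

The generic point of $\Sigma\times\cQ$ lies in $\cU$, because its $\Gamma$-translates are dense. On $\Sigma$ we have $\sigma=\tau=0$, and the coordinate $\theta$ agrees with the function $\theta$ of Section \ref{sec:curves}. By Proposition \ref{prop:cover}, the covering $\tU$ restricts to a quadratic field extension $\widetilde M/M$ of class $\theta+p$. By the slice principle, $K_6^{\fA_6}\cong\widetilde M^N$.

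Since $\fS_6$ acts faithfully on $K_6$, the extension $\widetilde M^N/M^N$ is separable of degree two. Let $\kappa$ be its class. We have $\widetilde M^N\cap M=M^N$, so $\widetilde M^N$ generates $\widetilde M$ over $M$. Thus $\kappa+\theta+p$ becomes trivial over $M$, and hence already over $M^T$. It follows that $\kappa$ is the class of $\theta+p$ or of $\theta+p+p\rho^2$. In both cases the equation $w^2+w=\kappa$ can be solved for $\theta$, and $\widetilde M^N=k(w,p,\rho)$.
\end{proof}

\begin{remark}\label{rem:other}
Theorem \ref{thm:conic} is false over $\mathbb{R}$. Let $C$ be the real conic without real points and let $n\equiv2\pmod4$. Complex conjugation acts on any real reduced divisor of degree $n$ as a product of $n/2$ transpositions, which is odd. So a dense open subset of $C^n/\fA_n$ has no real points.

Our method rests on the inclusion $G\subset\Gamma$, that is, on the fact that the automorphisms of a conic in characteristic two fix a point of the plane. It would be interesting to decide whether $M_{0,n}/\fA_n$ is rational, or at least stably rational, for all even $n$ in the other characteristics.
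\end{remark}

\end{document}
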